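# Rectifiability and Hilbert-valued differentiation from scalar differentiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Lipschitz differentiability space is rectifiable if it bi-Lipschitz embeds into a finite product of spaces with curvature bounded above, spaces with curvature bounded below, and Banach spaces with the Radon–Nikodým property. The targets may be infinite dimensional, and only real-valued Lipschitz functions are assumed to be differentiable. We also prove that Hilbert-valued Lipschitz maps are differentiable almost everywhere on every Lipschitz differentiability space. This answers a question of Caamaño, Eriksson-Bique and Soultanis.

## 1. Introduction

Metric measure spaces $(X,d,\mu)$ are complete and separable, and $\mu$ is a Borel measure that is finite on bounded sets. We write $\operatorname{LIP}f$ for the global Lipschitz constant of $f$ and $\operatorname{Lip}f(x)$ for the pointwise upper Lipschitz constant.

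A *chart* is a pair $(U,\varphi)$, where $U$ is a Borel set of positive measure and $\varphi:X\to\mathbb R^n$ is Lipschitz, with $n\ge1$. It is *nondegenerate* if, for a.e. $x\in U$, we have $\operatorname{Lip}(\lambda\circ\varphi|_U)(x)>0$ for every nonzero linear functional $\lambda$. It is a *Cheeger chart* if every Lipschitz $f:X\to\mathbb R$ has, at a.e. $x\in U$, a unique linear differential $D_xf$ such that
$$f(y)-f(x)=D_xf(\varphi(y)-\varphi(x))+o(d(x,y)).$$

A *Lipschitz differentiability space* (LDS) is covered, up to a null set, by countably many Cheeger charts. It is a *$Y$-LDS* if Lipschitz maps into the Banach space $Y$ are differentiable a.e. in the same sense. Doubling spaces with a Poincaré inequality (*PI spaces*) are LDS [C].

A map $F$ from $U$ to a metric space $Y$ is *metrically differentiable* if for a.e. $x\in U$ there is a seminorm $s_x$ on $\mathbb R^n$ with
$$d_Y(F(x),F(y))=s_x(\varphi(y)-\varphi(x))+o(d(x,y))\qquad(U\ni y\to x).$$

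### Previous results

Caamaño, Durand-Cartagena, Jaramillo, Prieto and Soultanis [CDJPS, Theorem 1.2] proved the following. Let $(U,\varphi)$ be nondegenerate, and let $\mathcal C$ be a class of metric spaces, one of which contains a nontrivial geodesic. If all Lipschitz maps from $U$ to members of $\mathcal C$ are metrically differentiable, and $U$ bi-Lipschitz embeds into a member of $\mathcal C$, then $U$ is $n$-rectifiable.

The differentiability hypothesis holds for PI spaces and Banach targets with the Radon–Nikodým property (RNP) [CK]. On a general LDS, RNP-valued Lipschitz maps need not be differentiable [S3, BW]. Nevertheless, Caamaño, Eriksson-Bique and Soultanis [CES, Theorem 1.2] recently proved that every LDS which bi-Lipschitz embeds into an RNP space is rectifiable. This is the strongest previous result of this kind that I know.

For targets with curvature bounds, Pauls [P] proved non-embedding theorems for Carnot groups. Cheeger, Kleiner and Schioppa [CKS] obtained constraints on blow-ups of maps into such targets, and further non-embedding results.

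### New results

Let $\tilde\angle(o;a,b)$ be the comparison angle at $o$ in the model plane of curvature $\kappa$. Let $V$ be a subset of a metric space $Y$, with diameter less than $\pi/(2\sqrt\kappa)$ if $\kappa>0$. Call $V$ an *upper comparison set* if it lies in a CAT($\kappa$) subspace of $Y$. Call it a *lower comparison set* if
$$\tilde\angle(o;a,b)+\tilde\angle(o;b,c)+\tilde\angle(o;c,a)\le2\pi\qquad(o\in V,\ a,b,c\in V\setminus\{o\}).\tag{1}$$
We say $Y$ has *curvature locally bounded above* (or *below*) if every point has a neighbourhood that is an upper (or lower) comparison set for some $\kappa$. Neither local compactness nor finite dimension is assumed.

**Theorem A.** Let $(U,\varphi)$ be a nondegenerate $n$-dimensional chart on which every real-valued Lipschitz function is metrically differentiable. Let
$$F=(F_1,\dots,F_k):U\to Y_1\times\dots\times Y_k$$
be a bi-Lipschitz embedding. Suppose that for each $i$ one of the following holds:

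- (a) $F_i$ is metrically differentiable;
- (b) $Y_i$ is a Banach space with the RNP;
- (c) $Y_i$ has curvature locally bounded above;
- (d) $Y_i$ has curvature locally bounded below.

Then $U$ is $n$-rectifiable. More precisely, almost all of $U$ is a countable disjoint union of Borel sets on each of which $\varphi$ is bi-Lipschitz and $\mu$ and $\mathcal H^n$ are mutually absolutely continuous.

Case (a) contains [CDJPS, Theorem 1.2], whose hypotheses imply ours by [CDJPS, Lemma 4.1]. Case (b) is [CES, Theorem 1.2]. To my knowledge, cases (c) and (d) and the mixed products are new, even for PI spaces.

For example, no unrectifiable LDS bi-Lipschitz embeds into a CAT(0) space. Nor does one embed into the Wasserstein space $\mathcal P_2(\mathbb R^m)$, which has nonnegative curvature [St].

The next two theorems show that the differentiability hypothesis of [CDJPS] is itself automatic in two new situations.

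**Theorem B.** Every LDS is an $\ell_2$-LDS.

This solves the open problem stated at the end of the introduction of [CES]. The statement is false for $\ell_1$ and for every $\ell_q$ with $q>2$, by [BW, Theorem 1.1].

**Theorem C.** Let $F$ be a Lipschitz map from a PI space to a space $Y$ with curvature locally bounded above or below. At a.e. point $z$ of a Cheeger chart $(U,\varphi)$ there is a positive semidefinite quadratic form $Q_z$ such that
$$d_Y(F(x),F(y))=Q_z(\varphi(x)-\varphi(y))^{1/2}+o\big(d(x,z)+d(y,z)\big).$$

### Method and credit

The proof in [CES] splits the space approximately inside the ambient Banach space and then uses the tile functions of Schioppa [S2]. We also use tiles. In place of the linear splitting we use an intrinsic condition, tameness (Section 4), which also follows from angle comparison. The auxiliary metrics of Section 5 are related to the gap metrics of Bate and Li [BL].

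For Theorem B, we show that the Gaussian process associated with a Hilbert-valued Lipschitz map is almost surely pointwise Lipschitz almost everywhere. Section 6 contains that proof and depends only on Sections 2 and 3.

## 2. Preliminaries

Balls are closed. A point $x\in E$ is a *thick point* of $E$ if $d(y,E)=o(d(x,y))$ as $y\to x$. We use three known results about LDS.

**(F1)** [BS, Theorem 2.4 and Corollary 2.6]. In an LDS, almost every point of an arbitrary set $E$ is a thick point of $E$. Moreover, for a.e. $x$,
$$\limsup_{r\to0}\frac{\mu(B(x,2r))}{\mu(B(x,r))}<\infty .$$

At a thick point of $E$, a Lipschitz map and its restriction to $E$ have the same pointwise Lipschitz constant and the same differentials. Hence a compact subset of positive measure of a Cheeger chart is itself an LDS.

We call $X$ a *compact chart* if $X$ is compact, $\varphi:X\to\mathbb R^n$ is 1-Lipschitz, and $(X,\varphi)$ is a Cheeger chart. A *fragment* is a bi-Lipschitz map $t\mapsto\gamma_t$ from a compact subset of $\mathbb R$ into $X$. Fragments are topologised by the Hausdorff distance between their graphs.

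**(F2)** [B, Theorem 6.6 and Proposition 2.9]. Let $X$ be a compact chart. Let $\mathcal G$ be a Borel set of pairs $(\gamma,t)$ such that, for every fragment $\gamma$, we have $(\gamma,t)\in\mathcal G$ for a.e. $t\in\operatorname{dom}\gamma$. Then for a.e. $x$ there are $(\gamma^i,t_i)\in\mathcal G$, $1\le i\le n$, such that:

- $\gamma^i_{t_i}=x$, and $t_i$ is a density point of $\operatorname{dom}\gamma^i$;
- the vectors $v_i=(\varphi\circ\gamma^i)'(t_i)$ exist and form a basis of $\mathbb R^n$.

We translate parameters so that $t_i=0$. The sets $\mathcal G$ used below are defined by countably many conditions on limits of difference quotients, so they are Borel as in [B, Lemma 2.8].

**(F3)** [DMR, Theorem 1.1]. For a Cheeger chart of an LDS, $\varphi_\#(\mu|_U)\ll\mathcal L^n$.

The next lemma is [CDJPS, Proposition 3.1]. We include a short variant of its proof.

**Lemma 2.1.** If $(U,\varphi)$ is as in Theorem A, then it is a Cheeger chart of $(\overline U,d,\mu|_U)$.

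*Proof.* Let $f$ be Lipschitz. Fix a nondegenerate point $x$ at which $f+w\cdot\varphi$ has a metric differential $s_w$ for every $w\in\mathbb Q^n$. Let $\Sigma$ be the set of limit points of
$$\pm\big(\varphi(y)-\varphi(x),\,f(y)-f(x)\big)/d(x,y)\qquad(U\ni y\to x).$$
Then $|a+w\cdot v|=s_w(v)$ for $(v,a)\in\Sigma$. By nondegeneracy there are $(v_i,a_i)\in\Sigma$ such that the $v_i$ form a basis. Define a linear functional $\lambda$ by $\lambda(v_i)=a_i$.

Let $(v,a)\in\Sigma$ and write $v=\sum t_iv_i$. Changing the signs of some pairs $(v_i,a_i)$, we may assume all $t_i\ge0$. Choose $w\in\mathbb Q^n$ with $w\cdot v_i>0$ for all $i$. Subadditivity of $s_{kw}$ gives
$$|a+kw\cdot v|\le\sum t_i|a_i+kw\cdot v_i|\qquad(k\in\mathbb Z).$$
Letting $k\to+\infty$ gives $a\le\lambda(v)$, and letting $k\to-\infty$ gives $a\ge\lambda(v)$. So $\lambda$ is a differential of $f$ relative to $U$, hence relative to $\overline U$. It is unique by nondegeneracy. ∎

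We next show that points can be moved by a prescribed vector along fragments with small gaps.

**Lemma 2.2 (translation).** Let $X$ be a compact chart. For a.e. $z$ there is $A\ge1$ such that the following holds for every $\eta\in(0,1)$ and all sufficiently small $R$. Given $x\in B(z,R)$ and $|v|\le R$, there is $x'\in B(z,AR)$ such that $|\varphi(x')-\varphi(x)-v|\le\eta R$ and, for every Lipschitz $h:X\to\mathbb R$,
$$|h(x')-h(x)|\le A|v|\sup_{B(z,AR)}\operatorname{Lip}h+\eta R\operatorname{LIP}(h|_{B(z,AR)}).\tag{2}$$

*Proof.* For rational $c,\alpha\in(0,1)$ and $j\in\mathbb N$, let $E(c,\alpha,j)$ be the set of points $p$ with the following property. For every unit vector $e$ and every $0<t<1/j$, there is $p^+\in B(p,t)$ such that $e\cdot(\varphi(p^+)-\varphi(p))\ge2ct$ and, for all Lipschitz $h$,
$$|h(p^+)-h(p)|\le t\sup_{B(p,t)}\operatorname{Lip}h+\alpha t\operatorname{LIP}(h|_{B(p,t)}).$$

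Suppose $z$ has fragments as in (F2), rescaled to be 1-Lipschitz. Choose a rational $c>0$ with $\max_i|e\cdot v_i|\ge3c$ for all unit vectors $e$. Given $e$ and a small $t$, follow a suitable $\gamma^i$, or its reversal, to the last point of its domain in $[0,t]$. The gaps crossed have total length $o(t)$. Hence for every $\alpha$ there is $j$ with $z\in E(c,\alpha,j)$. By (F1), we may assume that $z$ is a thick point of each of these countably many sets that contains it.

Put $A=5/c$ and $t=c\eta R/4$. Choose $\alpha\le c\eta/4$ and $E=E(c,\alpha,j)\ni z$. For small $R$ we have $t<1/j$, and every point of $B(z,AR)$ is within $\alpha t$ of a point of $E$.

Start at $x$. At the current point $y$, put $w=\varphi(x)+v-\varphi(y)$, and stop if $|w|\le\eta R$. Otherwise jump to a point $p\in E$ within $\alpha t$, and move to $p^+$ for $e=w/|w|$. This step has length at most $2t$, and its $\varphi$-increment $\Delta$ satisfies $e\cdot\Delta\ge ct$. Therefore
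$$|w-\Delta|^2\le|w|^2-2ct|w|+4t^2\le(|w|-ct/2)^2 .$$
The process stops after at most $2|v|/(ct)$ steps, and all the balls used lie in $B(z,AR)$. Let $x'$ be the final point. Summing the increments of $h$ gives (2). ∎

## 3. A lemma on oscillation

For a continuous function $f:X\to\mathbb R$, put
$$Mf(x)=\sup_{y\ne x}\frac{|f(y)-f(x)|}{d(x,y)}.$$
The following is a variant of the constructions of non-differentiable functions in [B, Section 4] and [S1].

**Lemma 3.1.** Let $X$ be a compact chart and let $f_k:X\to\mathbb R$ be continuous. Suppose that $\|f_k\|_\infty\to0$, that $\operatorname{Lip}f_k\to0$ a.e., and that $\limsup_kMf_k\le C$ a.e. for some constant $C$. Then $Mf_k\to0$ in measure.

*Proof.* After scaling, $\limsup_k Mf_k<1$ a.e. Suppose the conclusion fails. Along a subsequence, the sets $W_k=\{Mf_k>c\}$ then satisfy $\mu(W_k)\ge c$ for some $c\in(0,1)$. Put $\varepsilon_k=2^{-k-2}c$, so that $\sum_{k\ge1}\varepsilon_k=c/4$.

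Inductively choose a further subsequence and radii $1=s_0>s_1>\cdots\to0$ such that $2\|f_k\|_\infty\le\varepsilon_ks_{k-1}$ and the set
$$E_k=\{x: Mf_k(x)\le1,\ \ |f_k(y)-f_k(x)|\le\varepsilon_kd(x,y)\text{ whenever }d(x,y)<s_k\}$$
satisfies $\mu(X\setminus E_k)\le\varepsilon_k$. For $x\in E=\bigcap E_k$ and $y\in X$,
$$|f_k(y)-f_k(x)|\le\varepsilon_kd(x,y)\quad\text{unless}\quad s_k\le d(x,y)<s_{k-1}.\tag{3}$$
Thus $\sum a_kf_k$ is 2-Lipschitz on $E$ whenever $|a_k|\le1$.

The set $W=\limsup W_k$ has measure at least $c$, so $\mu(W\cap E)>0$. Split $\mathbb N$ into consecutive finite blocks $J_l$ with $\mu(W\setminus\bigcup_{k\in J_l}W_k)\le2^{-l}$. Distribute the blocks cyclically among $n+1$ sets $I_0,\dots,I_n$. By Borel–Cantelli, for each $i$, a.e. $x\in W$ lies in $W_k$ for infinitely many $k\in I_i$.

Let $h_i$ be a Lipschitz extension to $X$ of $\sum_{k\in I_i}f_k|_E$. Choose $x\in W\cap E$ as above which is a thick point of $E$ and at which all the $h_i$ are differentiable. The $n+1$ differentials are linearly dependent. So some $h=\sum b_ih_i$, with $\max|b_i|=|b_{i_0}|=1$, has $\operatorname{Lip}h(x)=0$.

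For infinitely many $k\in I_{i_0}$ there is $y_k$ with $|f_k(y_k)-f_k(x)|>c\,d(x,y_k)$. By (3), $y_k\to x$. Choose $y_k'\in E$ with $d(y_k,y_k')=o(d(x,y_k))$. Since $Mf_k(y_k')\le1$, for large $k$ we have
$$|f_k(y_k')-f_k(x)|>\tfrac c2\,d(x,y_k').$$
By (3), $s_k\le d(x,y'_k)<s_{k-1}$, and all other indices together contribute at most $\frac c4d(x,y_k')$ to $|h(y_k')-h(x)|$. Hence $\operatorname{Lip}h(x)\ge c/4$, a contradiction. ∎

## 4. Tame maps

Fix a compact chart $X$ and a countable dense set $\mathcal D\subset X$. For a Lipschitz map $F:X\to Y$, write $\rho(x,y)=d_Y(F(x),F(y))$ and $\rho_y=\rho(\cdot,y)$.

An *$L$-kernel* is a symmetric function $u:X\times X\to[0,\infty)$ that vanishes on the diagonal and satisfies
$$|u(x,y)-u(x',y)|\le L\,\big(d(x,y)+d(x',y)\big)\,d(x,x').$$

**Definition.** The map $F$ is *tame* if there is a countable family $\mathcal U$ of kernels with the following property. For a.e. $x$ there is $L$ such that, for every $\varepsilon>0$, some $L$-kernel $u\in\mathcal U$ satisfies
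$$\operatorname{Lip}\big(u(\cdot,y)\big)(x)\le\varepsilon\, d(x,y),\tag{4}$$
$$\rho(x,y)^2\le u(x,y)+L|\varphi(x)-\varphi(y)|^2+\varepsilon\, d(x,y)^2\tag{5}$$
for all $y\in\mathcal D$ sufficiently close to $x$.

Informally, $u$ is the part of the squared distance that $\varphi$ does not see, and its derivative is required to be small.

Adding kernels shows that a map into a finite product is tame if its components are tame. A metrically differentiable map is tame, with $u=0$.

**Proposition 4.1.** Every Lipschitz map $F$ from $X$ to a Banach space $Y$ with the RNP is tame.

*Proof.* We may assume $Y$ is separable. For $T$ in a countable dense set of linear maps $\mathbb R^n\to Y$, put
$$u_T(x,y)=\|F(x)-F(y)-T(\varphi(x)-\varphi(y))\|^2.$$
This is a $(\operatorname{LIP}F+\|T\|)^2$-kernel, and
$$\rho(x,y)^2\le2u_T(x,y)+2\|T\|^2|\varphi(x)-\varphi(y)|^2.$$

By the RNP and (F2), for a.e. $x$ we can choose the fragments $\gamma^i$ so that $(F\circ\gamma^i)'(0)$ exists. Define a linear map $T_x$ by $T_xv_i=(F\circ\gamma^i)'(0)$. We may also assume that all the functions $u_T(\cdot,y)$, $y\in\mathcal D$, are differentiable at $x$. Differentiating along $\gamma^i$ gives
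$$|D_x(u_T(\cdot,y))(v_i)|\le2u_T(x,y)^{1/2}\,\|(T_x-T)v_i\|.$$
Since the $v_i$ form a basis, $2u_T$ satisfies (4) and (5) when $T$ is close enough to $T_x$, with $L$ independent of $\varepsilon$. ∎

For curved targets we first find an expansion of the derivative of the squared distance. In the CAT($\kappa$) case, the appearance of a symmetric form is consistent with the infinitesimal Hilbertianity proved in [DGPS].

**Proposition 4.2.** Suppose $F(X)$ is an upper or a lower comparison set. Then for a.e. $x$ there is a symmetric bilinear form $B_x$ on $\mathbb R^n$ such that
$$D_x(\rho_y^2)=2B_x(\varphi(x)-\varphi(y),\,\cdot\,)+o(d(x,y))\qquad(\mathcal D\ni y\to x).\tag{6}$$
Consequently $F$ is tame, with the kernels
$$u_Q(x,y)=|\rho(x,y)^2-Q(\varphi(x)-\varphi(y))|,$$
where $Q$ runs over the quadratic forms with rational coefficients.

*Proof.* **Step 1: choice of fragments.** For every fragment $\gamma$ and a.e. $t$, the speed $s=\lim_{t'\to t}\rho(\gamma_{t'},\gamma_t)/|t'-t|$ exists and
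$$s=\sup_{p\in\mathcal D}(\rho_p\circ\gamma)'(t)=-\inf_{p\in\mathcal D}(\rho_p\circ\gamma)'(t).\tag{7}$$
To see this standard fact, extend each $\rho_p\circ\gamma$ affinely over the gaps, and let $g$ be the supremum of the derivatives. For $a<b$ in $\operatorname{dom}\gamma$,
$$\rho(\gamma_a,\gamma_b)=\sup_p\big(\rho_p(\gamma_b)-\rho_p(\gamma_a)\big)\le\int_a^bg.$$
So the upper speed is at most $g$ at Lebesgue points of $g$. The lower speed is at least $g$ by the triangle inequality. The same argument applies to the functions $-\rho_p$.

Fix $x$ at which all $\rho_p$, $p\in\mathcal D$, are differentiable, and which has fragments $\gamma^i$ as in (F2) satisfying (7) at $0$, with speeds $s_i$. Almost every $x$ qualifies. Since $|D_x\rho_p(v_i)|\le s_i$, the functionals $D_x\rho_p$ are bounded uniformly in $p$. If $\rho(x,p)=0$, then $\rho_p$ has a minimum at $x$, so $D_x\rho_p=0$.

For $y\in\mathcal D$ put
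$$w_y=\varphi(y)-\varphi(x),\qquad \xi_y=-\rho(x,y)D_x\rho_y=-\tfrac12D_x(\rho_y^2).$$
Let $\Sigma$ be the set of limit points of the bounded family $(w_y,\xi_y)/d(x,y)$ as $\mathcal D\ni y\to x$. Approximating points of the fragments by points of $\mathcal D$ shows that the first coordinates of $\Sigma$ include positive multiples of every $v_i$ and every $-v_i$.

**Step 2: angle comparison.** Let $\gamma$ be some $\gamma^i$ or its reversal, with $\varphi$-velocity $v$ and speed $s>0$. Write $\tilde\angle(a,b)=\tilde\angle(F(x);F(a),F(b))$. For fixed $o\ne a$ in $Y$, the law of cosines gives
$$d_Y(o,a)-d_Y(a,b)=d_Y(o,b)\cos\tilde\angle(o;a,b)+O(d_Y(o,b)^2)\qquad(b\to o).\tag{8}$$
For $p\in\mathcal D$ with $\rho(x,p)>0$, define $\theta_p\in[0,\pi]$ by $\cos\theta_p=-D_x\rho_p(v)/s$. By (8), $\tilde\angle(\gamma_t,p)$ tends to $\theta_p$ as $t\downarrow0$, and to $\pi-\theta_p$ as $t\uparrow0$.

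Put $\sigma=1$ in the upper case and $\sigma=-1$ in the lower case. We claim that for any two such points $p,y$,
$$\sigma\big(\cos\theta_y-\cos\tilde\angle(p,y)\big)\ge-\theta_p.\tag{9}$$

In the lower case, apply (1) at $F(x)$ to the images of $\gamma_t,p,y$ and let $t\uparrow0$. This gives $\tilde\angle(p,y)\le\theta_p+\theta_y$, which implies (9).

In the upper case, let $t\downarrow0$ and put $\ell_t=\rho(x,\gamma_t)$. Let $q_t$ be the point of the geodesic $[F(x),F(p)]$ at distance $\ell_t$ from $F(x)$. By the CAT($\kappa$) inequality, replacing $F(p)$ by $q_t$ does not increase comparison angles at $F(x)$. Hence
$$d_Y(q_t,F(\gamma_t))\le\theta_p\ell_t+o(t),$$
$$d_Y(q_t,F(y))\le\rho(x,y)-\ell_t\cos\tilde\angle(p,y)+o(t).$$
The sum of the left sides is at least $\rho(\gamma_t,y)=\rho(x,y)-\ell_t\cos\theta_y+o(t)$. This proves (9).

Now fix $p$, multiply (9) by $s\rho(x,y)$, and let $y\to x$. By (8) and the differentiability of $\rho_p$,
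$$\rho(x,y)\cos\tilde\angle(p,y)=-D_x\rho_p(w_y)+o(d(x,y)).$$
Therefore
$$\sigma\big(\xi_y(v)+sD_x\rho_p(w_y)\big)\ge-s\theta_p\,\rho(x,y)-o(d(x,y)).\tag{10}$$
This also holds when $\rho(x,y)=0$, since then $\xi_y=0$ and $\rho_p(y)=\rho_p(x)$.

**Step 3: bilinearity.** Call a functional $\lambda$ *associated* with $\gamma$ if $\lambda(v)=s^2$ and $\lambda=\lim_k(-sD_x\rho_{p_k})$ for some sequence $p_k\in\mathcal D$. Such functionals exist by (7). For such a sequence $\theta_{p_k}\to0$, so (10) gives
$$\sigma\big(\xi(v)-\lambda(w)\big)\ge0\qquad\text{for all }(w,\xi)\in\Sigma.$$
If $\lambda'$ is associated with the reversal of $\gamma$, then likewise $\sigma(-\xi(v)-\lambda'(w))\ge0$. Adding gives $\sigma(\lambda+\lambda')(w)\le0$. This holds for positive multiples of all the vectors $\pm v_i$, so $\lambda'=-\lambda$.

It follows that $\gamma^i$ has exactly one associated functional $\lambda_i$, and that $\xi(v_i)=\lambda_i(w)$ on $\Sigma$. If $s_i=0$, the same identity holds with $\lambda_i=0$. Define a bilinear form by $B(w,v_i)=\lambda_i(w)$. Then $\xi=B(w,\cdot)$ on $\Sigma$, which is (6).

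**Step 4: symmetry.** Take $t_k\downarrow0$ in $\operatorname{dom}\gamma^i$, and $y_k\in\mathcal D$ with $d(y_k,\gamma^i_{t_k})=o(t_k)$. Then $\xi_{y_k}/t_k\to B(v_i,\cdot)$ and $\rho(x,y_k)/t_k\to s_i$.

If $s_i=0$, this gives $B(v_i,\cdot)=0=\lambda_i$. Otherwise $-s_iD_x\rho_{y_k}\to B(v_i,\cdot)$ and $B(v_i,v_i)=s_i^2$. So $B(v_i,\cdot)$ is associated with $\gamma^i$, and therefore equals $\lambda_i$. In both cases $B(v_i,\cdot)=B(\cdot,v_i)$, so $B$ is symmetric.

Finally, $u_Q$ is a $((\operatorname{LIP}F)^2+\|Q\|)$-kernel and satisfies (5). By (6), it satisfies (4) when $Q$ is close enough to the form $w\mapsto B_x(w,w)$. ∎

**Lemma 4.3.** If $F$ is tame, then almost all of $X$ is covered by countably many compact sets $K$ with the following property. There is $L$ such that, for every $z\in K$ and $\varepsilon>0$, there are an open set $V\ni z$ and an $L$-kernel $u\in\mathcal U$ satisfying (4) and (5) for all $x\in K\cap V$ and $y\in\mathcal D\cap V$.

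*Proof.* Let $E$ be the Borel set of points at which a given integer $L$ works in the definition of tameness. Fix $\alpha>0$.

For each $k$, the set $E$ is covered by countably many Borel sets $E_k(u,j)$, indexed by $L$-kernels $u\in\mathcal U$ and $j\in\mathbb N$. Here $x\in E_k(u,j)$ if (4) and (5) hold with $\varepsilon=1/k$ for all $y\in\mathcal D\cap B(x,1/j)$. Choose finitely many disjoint compact subsets of $E$, each inside one $E_k(u,j)$, whose union $K_k$ satisfies $\mu(E\setminus K_k)\le2^{-k}\alpha$.

Then $K=\bigcap K_k$ has the required property, and $\mu(E\setminus K)\le\alpha$. ∎

## 5. Proofs of Theorems A and C

**Theorem 5.1.** If a compact chart $X$ admits a tame bi-Lipschitz map into some metric space, then
$$\liminf_{y\to x}\frac{|\varphi(y)-\varphi(x)|}{d(x,y)}>0\qquad\text{for a.e. }x.$$

*Proof.* Suppose not. Take a compact set $K$ of positive measure, with the property in Lemma 4.3, on which the lower limit vanishes.

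Since $\rho$ is comparable to $d$, we can absorb the last term of (5), multiply the kernels by a constant, and enlarge $L$. So for every $z\in K$ and $\varepsilon>0$ we have an open set $V\ni z$ and an $L$-kernel $u$ which satisfies (4) on $(K\cap V)\times(\mathcal D\cap V)$ and, by continuity,
$$d(x,y)^2\le u(x,y)+L|\varphi(x)-\varphi(y)|^2\qquad(x\in K\cap V,\ y\in V).\tag{11}$$

From now on, balls and pointwise Lipschitz constants are taken in the compact chart $K$. By (F1) and Lemma 2.2, there are constants $A,\beta>1$ and a set $Z\subset K$ of outer measure $\zeta>0$ such that every $z\in Z$ has the following properties:

- Lemma 2.2 holds at $z$, in $K$, with the constant $A$.
- $0<\mu(B(z,2r))\le\beta\mu(B(z,r))$ for all small $r$.
- There is a sequence $z'\to z$ in $K\setminus\{z\}$ with $|\varphi(z')-\varphi(z)|=o(d(z,z'))$.

For $0<\tau\le1$, let $\mathcal F_\tau$ be the set of 1-Lipschitz functions $h:K\to\mathbb R$ with $\operatorname{Lip}h\le\tau$ everywhere. Define
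$$d_\tau(x,y)=\sup_{h\in\mathcal F_\tau}|h(x)-h(y)|.$$
This is a metric, it increases with $\tau$, and $\tau d\le d_\tau\le d$. By (2), the translate $x'$ of $x$ by $v$ satisfies
$$d_\tau(x,x')\le A\tau|v|+\eta R.\tag{12}$$

The class $\mathcal F_\tau$ is closed under negation, addition of constants, and finite maxima. By compactness, $d_\tau(z,\cdot)$ is a uniform limit of finite maxima of functions $|h-h(z)|$ with $h\in\mathcal F_\tau$. Hence each function $(r-d_\tau(z,\cdot))_+$ is a uniform limit of elements of $\mathcal F_\tau$.

**Step 1: $d_\tau$ does not shrink the fibres of $\varphi$.** We claim there is $C_1=C_1(n,L)\ge1$ with the following property. For $z\in Z$, $\tau=1/m$ with $m\in\mathbb N$, $\eta>0$, and all sufficiently small $R$,
$$d(x,y)\le C_1\big(d_\tau(x,y)+|\varphi(x)-\varphi(y)|\big)+\eta R\qquad(x,y\in B(z,R)).\tag{13}$$
It is essential that $C_1$ does not depend on $\tau$.

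Put $r=d(x,y)$. We may assume that $\eta R\le r\le2R$ and $L|\varphi(x)-\varphi(y)|^2\le r^2/2$. Set
$$C_0=(1+4nL)^{1/2},\qquad \Theta=2\sqrt n\,mA+1+4C_0,$$
$$\Omega=B(z,\Theta R),\qquad J=\{j\in\mathbb Z^n:|j|_\infty\le m\}.$$
Take $u$ and $V$ for a small $\varepsilon$, to be fixed below. Take $R$ so small that $V$ contains all points of $X$ within $2\Theta R$ of $z$. By (11), $u(x,y)\ge r^2/2$.

Apply Lemma 2.2, with radius $2\sqrt n\,mR$ and error parameter $\varepsilon$, to translate $y$ by $rj$ for each $j\in J$. Call the resulting points $y_j$.

For $w\in\mathcal D$ within $2\Theta R$ of $z$, the function $u(\cdot,w)$ is $6L\Theta R$-Lipschitz on $\Omega$. By (4), its pointwise Lipschitz constant on $\Omega$ is at most $3\varepsilon\Theta R$. So (2) gives
$$|u(y_j,w)-u(y,w)|\le C(n,L,A,m)\,\varepsilon R^2.$$
By continuity this holds for all $w\in\Omega$.

Choose $\varepsilon$ small in terms of $n,L,A,m,\eta$, and then move each $y_j$ slightly so that it lies in $\mathcal D$. Using the symmetry of $u$ and (4), we obtain, for all $j\in J$ and $w\in\Omega$,
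$$\begin{gathered}|\varphi(y_j)-\varphi(y)-rj|\le r,\\ |u(w,y_j)-u(w,y)|\le\frac{\tau r^2}{10},\qquad\operatorname{Lip}\big(u(\cdot,y_j)\big)(w)\le\frac{\tau r}{10}.\end{gathered}\tag{14}$$

On $\Omega$, define for $j\in\mathbb Z^n$
$$\chi_j(w)=\prod_{i=1}^n\Big(1-\Big|\frac{\varphi_i(w)-\varphi_i(y)}r-j_i\Big|\Big)_+,$$
$$g_j(w)=\Big(1-\frac{|j|_\infty}m\Big)\Big(\frac r2-\frac{u(w,y_j)}r\Big)_+\quad(j\in J),\qquad g_j=0\quad(j\notin J).$$
The $\chi_j$ form a partition of unity, and at most $2^n$ of them are nonzero at any point. Put $h=\sum\chi_jg_j$ on $\Omega$, and $h=0$ on $K\setminus\Omega$.

By (11) and (14), the term $\chi_jg_j$ vanishes at distance greater than $C_0r$ from $y_j$. The points of $K$ within $2C_0r$ of $y_j$ lie in $\Omega$. On that set, $g_j$ is $4LC_0$-Lipschitz and bounded by $r/2$, while $\chi_j$ is $\sqrt n/r$-Lipschitz. So each term is $C(n,L)$-Lipschitz on $K$, and bounded overlap gives $\operatorname{LIP}h\le C(n,L)$.

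To bound $\operatorname{Lip}h$ at a point $w$ of the support of $h$, write, for $w'$ near $w$,
$$h(w')-h(w)=\sum\chi_j(w')\big(g_j(w')-g_j(w)\big)+\sum\big(\chi_j(w')-\chi_j(w)\big)g_j(w).$$
By (14), the first sum contributes at most $\tau/10$ to $\operatorname{Lip}h(w)$. Also by (14), for adjacent lattice points $j,j'$,
$$|g_j(w)-g_{j'}(w)|\le\frac r{2m}+\frac{\tau r}5\le\tau r.$$
The second sum is an increment of the multilinear interpolation of the numbers $g_j(w)$ on a grid of mesh $r$. It therefore contributes at most $\sqrt n\,\tau$.

Thus $h/C\in\mathcal F_\tau$ for some $C=C(n,L)$. Finally, (14) gives $h(y)=g_0(y)\ge2r/5$, and also $h(x)\le r/10$ because $u(x,y)\ge r^2/2$. Hence $d_\tau(x,y)\ge3r/(10C)$, which proves (13).

**Step 2: tiles.** Fix a power of two $b\ge24AC_1$, and put $\beta_1=\beta^{\log_2b}$. Fix $N\in\mathbb N$ and $z\in Z$. Let $z'$ be far along the sequence in the definition of $Z$, and put
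$$r=\frac{d(z,z')}{2C_1},\qquad R=3C_1b^{2N}r,\qquad T_\tau=\{x\in K:d_\tau(z,x)\le3C_1r\}.$$
We may assume $r\le1/N$. The compact sets $T_\tau$ grow as $\tau$ decreases, and for $\tau\ge b^{-2N}$,
$$B(z,3C_1r)\subset T_\tau\subset B(z,R).$$
The measures of these two balls differ by a factor of at most $\beta_1^{2N}$. So there is $\tau\in\{b^{-N-1},\dots,b^{-2N}\}$ such that $T=T_\tau$ and $W=T_{b\tau}\subset T$ satisfy
$$\mu(W)\ge\beta_1^{-2}\mu(T),\qquad \mu(T)\ge c_N\,\mu(B(z,5R)),\tag{15}$$
where $c_N=\beta^{-3}\beta_1^{-2N}$.

We call $T$ a *tile*. Its *enclosing ball* is $B(z,R)$, its *core* is $W$, and its *tent* is $f=(r-d_\tau(z,\cdot))_+$. The tent vanishes outside $T$.

We claim that, for $z'$ far enough along the sequence, every $x\in W$ admits points $a,a'\in T$ with
$$f(a)-f(a')\ge r/2,\qquad d(x,a)\le7C_1^2r,\qquad d(x,a')\le7C_1^2r.\tag{16}$$
Since $N$ is fixed, the ratio $R/r$ is fixed and only finitely many values of $\tau$ occur. So the errors in Lemma 2.2, (12) and (13) are $o(r)$, uniformly in $x$.

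Let $v=\varphi(x)-\varphi(z)$. Then $b\tau|v|\le d_{b\tau}(x,z)\le3C_1r$, so $A\tau|v|\le r/8$. Let $a$ and $a'$ be the translates of $z$ and $z'$ by $v$. By (12),
$$d_\tau(z,a)\le r/4,\qquad d_\tau(z',a')\le r/4.$$
Since $|\varphi(z')-\varphi(z)|=o(r)$, (13) gives $r\le d_\tau(z,z')\le2C_1r$. Hence $3r/4\le d_\tau(z,a')\le3C_1r$. This shows that $a,a'\in T$ and $f(a)-f(a')\ge r/2$.

Both $a$ and $a'$ are within $6C_1r$ of $x$ in the metric $d_\tau$, and their $\varphi$-values are $\varphi(x)+o(r)$. Applying (13) in $B(z,AR)$ completes the proof of (16).

**Step 3: contradiction.** For each $N$ there is a finite disjoint family of tiles with total measure at least $\zeta/2$.

To see this, suppose a finite disjoint family has union $S$ with $\mu(S)<\zeta/2$. Every point of $Z\setminus S$ is the centre of a tile whose enclosing ball misses $S$. Apply the $5r$-covering lemma to these enclosing balls. By (15), we can add finitely many disjoint tiles of total measure at least $c_N\zeta/4$. Starting from the empty family, we therefore reach measure $\zeta/2$ in finitely many rounds.

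Let $f$ be the maximum of the tents of such a family. On each tile, $f$ equals the tent of that tile. Also, $f$ is a uniform limit of elements of $\mathcal F_{b^{-N}}$. Choose $f_N\in\mathcal F_{b^{-N}}$ such that $\|f_N-f\|_\infty$ is at most one eighth of the smallest $r$ in the family. Then
$$\operatorname{LIP}f_N\le1,\qquad\operatorname{Lip}f_N\le b^{-N},\qquad\|f_N\|_\infty\le2/N.$$
By (16), $Mf_N\ge1/(56C_1^2)$ on the union of the cores. By (15), this union has measure at least $\beta_1^{-2}\zeta/2$. Neither bound depends on $N$, which contradicts Lemma 3.1 on $K$. ∎

**Proof of Theorem A.** Rescale $\varphi$ to be 1-Lipschitz. By Lemma 2.1 and (F1), almost all of $U$ is covered by countably many compact charts $X$. We may choose them so that $F_i(X)$ is a comparison set whenever $i$ is of type (c) or (d). By Section 4, each $F_i|_X$ is tame, so $F|_X$ is tame.

By Theorem 5.1, almost all of $X$ is covered by the closed sets
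$$\{x\in X:|\varphi(y)-\varphi(x)|\ge d(x,y)/l\text{ for all }y\in X\text{ with }d(x,y)<1/l\},\qquad l\in\mathbb N.$$
Cut the $l$-th set into Borel pieces of diameter less than $1/l$, and make all the pieces disjoint. On each piece $P$, the map $\varphi$ is bi-Lipschitz.

By (F3), $\varphi_\#(\mu|_P)$ has a density with respect to $\mathcal L^n$. Remove from $P$ the preimage of the zero set of this density, which is $\mu$-null. On what remains, $\mu$ and $\mathcal H^n$ have the same null sets. ∎

**Proof of Theorem C.** Balls now refer to the ambient PI space. It satisfies Morrey's inequality [HK, Theorem 5.1]: there are $p,\lambda,C<\infty$ such that, for every locally Lipschitz $h$,
$$\operatorname*{osc}_{B(z,R)}h\le CR\Big(\frac1{\mu(B(z,\lambda R))}\int_{B(z,\lambda R)}(\operatorname{Lip}h)^p\,d\mu\Big)^{1/p}.$$

Cover almost all of $U$ by compact charts $X$ whose images are comparison sets. Apply Proposition 4.2 and Lemma 4.3 to each of them. It suffices to consider a density point $z$ of one of the resulting sets $K$ which is a thick point of $K$ and at which Lemma 2.2 holds.

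Given $\varepsilon>0$, let $u=u_{Q_\varepsilon}$ be the kernel provided by Lemma 4.3. Its formula defines it on the whole space. For $y\in\mathcal D\cap B(z,2R)$, the function $u(\cdot,y)$ vanishes at $y$ and is $O(R)$-Lipschitz on $B(z,2\lambda R)$. By (4) and (F1), its pointwise Lipschitz constant is at most $C\varepsilon R$ a.e. on $K\cap B(z,2\lambda R)$.

Since $z$ is a density point of $K$, Morrey's inequality gives $u(\cdot,y)\le(C\varepsilon+o(1))R^2$ on $B(z,2R)$. Every point of $B(z,R)$ is within $o(R)$ of $\mathcal D$. Hence
$$\limsup_{R\to0}\ R^{-2}\sup_{x,y\in B(z,R)}\big|\rho(x,y)^2-Q_\varepsilon(\varphi(x)-\varphi(y))\big|\le C\varepsilon,\tag{17}$$
with $C$ independent of $\varepsilon$.

By Lemma 2.2, for $|v|\le1$ there are points $x_R\in B(z,AR)$ with $\varphi(x_R)-\varphi(z)=Rv+o(R)$. So (17) gives
$$|Q_\varepsilon(v)-Q_{\varepsilon'}(v)|\le CA^2(\varepsilon+\varepsilon'),\qquad Q_\varepsilon(v)\ge-CA^2\varepsilon.$$
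Therefore $Q_\varepsilon$ converges to a positive semidefinite form $Q_z$, for which the left side of (17) is zero. The theorem follows from the inequality $|\sqrt a-\sqrt b|\le\sqrt{|a-b|}$. ∎

## 6. Proof of Theorem B

By (F1), almost all of an LDS is covered by the sets
$$\{x:0<\mu(B(x,2r))\le l\mu(B(x,r))\text{ for all }0<r<1/l\},\qquad l\in\mathbb N.$$
Compact subsets of these sets are doubling metric spaces, by the usual volume argument. Differentiability relative to a subset implies differentiability at its thick points. So it suffices to treat a 1-Lipschitz map $F:X\to\ell_2$ on a compact chart $X$ that is a doubling metric space. In this section, $C$ denotes constants that depend only on its doubling constant.

Let $g_i$ be independent standard Gaussian variables. The map $\mathsf W(a)=\sum a_ig_i$ embeds $\ell_2$ isometrically into $L^2(\mathbb P)$. Put $G(x)=\mathsf W(F(x))$, so that $G(x)-G(y)$ has variance at most $d(x,y)^2$. We use two classical facts.

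**(G1)** By Dudley's entropy bound [LT, Theorem 11.17] and the doubling property, $G$ has a version with continuous sample paths, and
$$\omega(x,r):=\sup_{y\in B(x,r)}|G(y)-G(x)|\quad\text{satisfies}\quad\mathbb E\,\omega(x,r)\le Cr.$$

**(G2)** Consider a continuous centred Gaussian process on a compact metric space, with all variances at most 1. Its supremum has variance at most 1 [BLM, Theorem 5.8]. The same holds for the supremum of its absolute value, by taking two copies of the index set.

For $r>0$ define
$$S_r(x)=\max_{y\in X}\frac{|G(y)-G(x)|}{d(x,y)+r},\qquad m(x,r)=\mathbb E\,S_r(x).$$
The function $m$ is continuous and nonincreasing in $r$, and it tends to $0$ uniformly as $r\to\infty$. By monotone convergence, $m(x,r)\uparrow\mathbb E\,MG(x)$ as $r\downarrow0$. By (G2), $\operatorname{Var}S_r(x)\le1$.

**Proposition 6.1.** $\mathbb E\,MG(x)<\infty$ for a.e. $x$.

*Proof.* Suppose that $P=\{x:\mathbb E\,MG(x)=\infty\}$ has positive measure. We will smooth $G$ at the deterministic scale where $m$ reaches a high level, and obtain a contradiction with Lemma 3.1.

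**Step 1: a stopping radius.** Put $\eta=1/200$ and $\Lambda=\Lambda_k=2^k$. Choose $r_k>0$ so that $P_k=\{x:m(x,r_k)\ge\Lambda\}$ satisfies $\mu(P\setminus P_k)\le2^{-k}$. Call $(y,r)$ *admissible* if $r\ge r_k$ and $m(y,r)\ge\Lambda$. The admissible pairs form a compact set. Define
$$R(x)=R_k(x)=\max\big(\{r_k\}\cup\{r-\eta\, d(x,y):(y,r)\text{ admissible}\}\big).$$
This function is positive and $\eta$-Lipschitz. We claim that
$$m(x,R(x))\le\Lambda\quad(x\in X),\qquad m(x,R(x))\ge\Lambda/2-C\quad(x\in P_k).\tag{18}$$

The first inequality holds by continuity, because $(x,r)$ is not admissible for $r>R(x)$.

For the second, let $x\in P_k$. Then $(x,r_k)$ is admissible, so $R(x)=r-\eta d(x,y)$ for some admissible $(y,r)$. In particular $R(x)\le r$ and $d(x,y)\le r/\eta$. Any point $w\notin B(y,r/\eta)$ satisfies $d(x,w)\le2d(y,w)$. Treating points inside and outside this ball separately gives
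$$S_r(y)\le2S_r(x)+\omega(y,r/\eta)/r.$$
Taking expectations, $\Lambda\le2m(x,r)+C\le2m(x,R(x))+C$. This proves (18).

**Step 2: smoothing.** Let $\mathcal N\subset X$ be a maximal set whose distinct points satisfy $d(z,z')\ge\frac14\min(R(z),R(z'))$. It is finite, and every $x$ is within $R(x)/4$ of it. For $z\in\mathcal N$ put
$$\psi_z(x)=\big(R(x)/2-d(x,z)\big)_+,\qquad\chi_z=\psi_z\Big/\sum_{z'\in\mathcal N}\psi_{z'},$$
and define $G_k=\sum_{z\in\mathcal N}G(z)\chi_z$. Write $T_k(x)=S_{R(x)}(x)$. We claim that
$$\begin{gathered}|G_k(x)-G(x)|\le2T_k(x)R(x),\\ \operatorname{Lip}G_k(x)\le C\,\frac{\omega(x,R(x))}{R(x)},\qquad MG_k(x)\le CT_k(x).\end{gathered}\tag{19}$$

The first bound holds because $G_k(x)$ is an average of values of $G$ on $B(x,R(x)/2)$.

On $B(x,R(x)/4)$, only points $z\in\mathcal N\cap B(x,R(x))$ contribute to $G_k$. These points are $R(x)/8$-separated, so there are at most $C$ of them. Since $\sum\psi_z\ge R/4$, each $\chi_z$ is $C/R(x)$-Lipschitz on $B(x,R(x)/4)$. For $y$ in this ball,
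$$|G_k(y)-G_k(x)|\le\sum_z|\chi_z(y)-\chi_z(x)|\,|G(z)-G(x)|\le C\,\frac{\omega(x,R(x))}{R(x)}\,d(x,y).$$
This gives the second bound. It also gives the third for such $y$, because $\omega(x,R(x))\le2R(x)T_k(x)$.

If $d(x,y)>R(x)/4$, then
$$|G_k(y)-G(x)|\le T_k(x)\big(d(x,y)+R(y)/2+R(x)\big)\le CT_k(x)\,d(x,y).$$
Together with the first bound, this completes the proof of (19).

**Step 3: choice of a sample path.** By (18), (G1), (G2) and the Chebyshev and Markov inequalities, every $x$ satisfies
$$\mathbb P\big(T_k(x)>2\Lambda\big)\le\Lambda^{-2},\qquad\mathbb P\big(\omega(x,R(x)/\eta)>\Lambda^{1/2}R(x)\big)\le C\Lambda^{-1/2}.$$
For large $k$ and $x\in P_k$, we also have $\mathbb P(T_k(x)<\Lambda/3)\le C\Lambda^{-2}$.

These bounds are summable in $k$. By Borel–Cantelli and Fubini, we can fix one continuous sample path such that, for a.e. $x$ and all sufficiently large $k$ (depending on $x$),
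$$\begin{gathered}T_k(x)\le2\Lambda_k,\qquad\omega(x,R_k(x)/\eta)\le\Lambda_k^{1/2}R_k(x),\\ T_k(x)\ge\Lambda_k/3\quad\text{if }x\in P.\end{gathered}\tag{20}$$
By (19), (20) and the bound $\|G_k\|_\infty\le\|G\|_\infty$, the functions $f_k=G_k/\Lambda_k$ satisfy the hypotheses of Lemma 3.1. Hence $Mf_k\to0$ in measure.

**Step 4: the large slopes survive smoothing.** The sets
$$E_N=\{x:T_k(x)\le2\Lambda_k\text{ for all }k\ge N\}$$
cover almost all of $X$. So a.e. $x\in P$ satisfies (20) and is a thick point of some $E_N$. Fix such a point $x$ and let $k$ be large. By (20) there is $y$ with
$$|G(y)-G(x)|\ge\tfrac\Lambda3\big(\ell+R(x)\big),\qquad\ell=d(x,y).$$
The second bound in (20) forces $\ell>R(x)/\eta$. Since $G$ is bounded, $\ell\to0$ as $k\to\infty$. By thickness, there is $y'\in E_N$ with $d(y,y')\le\eta\ell$. Then $d(x,y')\le2\ell$ and $R(y')\le3\eta\ell$.

Both $T_k(x)$ and $T_k(y')$ are at most $2\Lambda$. The definition of $T_k(y')$ gives
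$$|G(y)-G(y')|\le8\eta\Lambda\ell,$$
and (19) gives
$$|G(y')-G_k(y')|\le12\eta\Lambda\ell,\qquad|G(x)-G_k(x)|\le4\eta\Lambda\ell.$$
Therefore
$$|G_k(y')-G_k(x)|\ge\big(\tfrac13-24\eta\big)\Lambda\ell\ge\Lambda\ell/5,$$
so $Mf_k(x)\ge1/10$. This holds for a.e. $x\in P$ and all large $k$, which contradicts Step 3. ∎

**End of the proof of Theorem B.** By Proposition 6.1 and Fubini, almost every sample path satisfies $MG<\infty$ a.e.

Such a path is differentiable a.e., by Stepanov's argument. Indeed, $G$ is $N$-Lipschitz on $E=\{MG\le N\}$. An $N$-Lipschitz extension $\bar G$ of $G|_E$ satisfies $|G-\bar G|\le2N\,d(\cdot,E)$. So $G$ is differentiable at each thick point of $E$ where $\bar G$ is differentiable.

At a nondegenerate point $x$, differentiability of $G$ is equivalent to
$$\inf_{w\in\mathbb Q^n}\operatorname{Lip}(G-w\cdot\varphi)(x)=0.$$
This condition is jointly measurable in $x$ and the sample. By Fubini, for a.e. $x$ the process $G$ is almost surely differentiable at $x$. Fix such a nondegenerate point $x$.

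Let $y_k\to x$ be any sequence for which $(\varphi(y_k)-\varphi(x))/d(x,y_k)$ converges, say to $v$. Then almost surely
$$\mathsf W\Big(\frac{F(y_k)-F(x)}{d(x,y_k)}\Big)\longrightarrow D_xG(v).$$
In the closed Gaussian space $\mathsf W(\ell_2)$, convergence in probability implies convergence in $L^2$. Hence $D_xG(v)\in\mathsf W(\ell_2)$, and the difference quotients of $F$ converge in norm to $\mathsf W^{-1}(D_xG(v))$.

By nondegeneracy, such vectors $v$ span $\mathbb R^n$. So $Tv=\mathsf W^{-1}(D_xG(v))$ defines a linear map $T:\mathbb R^n\to\ell_2$. Every sequence tending to $x$ has a subsequence of the type just considered. Therefore
$$\|F(y)-F(x)-T(\varphi(y)-\varphi(x))\|=o(d(x,y)).$$
The map $T$ is unique by nondegeneracy. ∎

The arguments here do not decide whether every LDS is an $\ell_p$-LDS for $1<p<2$, or whether Theorem C holds on every LDS.
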